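# Parallel addition and the Mahler measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every base β that admits parallel addition at all, we show that the least number of digits needed for block parallel addition lies between M and 8M, where M is the Mahler measure of β. For every Pisot base the digits −⌊β⌋,…,⌊β⌋ suffice, which removes the finiteness hypothesis from a theorem of Frougny, Heller, Pelantová and Svobodová. We also answer a question of these authors by giving a base with ordinary parallel addition on the digits {0,1}.

## 1. Introduction

Let β be an algebraic number with |β|>1, and let $f=\sum_{i=0}^d f_iX^i\in\mathbb Z[X]$ be its primitive minimal polynomial, with $f_d>0$. Put

$$M=f_d\prod_{f(\gamma)=0}\max(1,|\gamma|),\qquad L=\sum_i|f_i|,\qquad R=\mathbb Z[\beta,\beta^{-1}].$$

Call β *hyperbolic* if f has no root of modulus 1.

Write $[\![a,b]\!]=\{a,a+1,\dots,b\}$. An *alphabet* is such a set that contains 0 and has at least two elements. For an alphabet A, let

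$$A_{(k)}=\Big\{\sum_{j=0}^{k-1}a_j\beta^j : a_j\in A\Big\},$$

and let $\mathrm{Fin}_A$ be the set of all finite sums $\sum_{j\in\mathbb Z} a_j\beta^j$ with $a_j\in A$.

A *k-block conversion* from W to A is a map $W_{(k)}^{\mathbb Z}\to A_{(k)}^{\mathbb Z}$ that is given by a sliding window of fixed length, sends the zero sequence to itself, and preserves $\sum_i u_i\beta^{ki}$ on finitely supported sequences. The alphabet A *allows k-block parallel addition* if there is such a conversion from A+A to A. This notion is due to Kornerup; see [3]. Ordinary parallel addition is the case k=1.

Let κ(β) be the least size of an alphabet allowing k-block parallel addition for some k. Let κ₁(β) be the least size for k=1.

### Previous results

* The numbers κ(β) and κ₁(β) are finite exactly when β is hyperbolic ([1] and [3, Theorem 3.1]). The general construction in [1] uses a multiple of f with a dominant coefficient. It provides no bound in terms of M alone.
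* The main result of [3] (Theorem 4.1 with Proposition 4.3) concerns Pisot numbers with property (PF), meaning that finite greedy expansions are closed under addition. For these, $[\![-\lfloor\beta\rfloor,\lfloor\beta\rfloor]\!]$ and $[\![0,2\lfloor\beta\rfloor]\!]$ allow block parallel addition. For bases of canonical number systems, [3] gives $\kappa\le2|f_0|-1$.
* If β is an algebraic integer, then $\kappa_1\ge|f(1)|$. If moreover β>1, then $\kappa_1\ge|f(1)|+2$ [2]. Exact values of κ₁ are known for special families, including rational bases and most quadratic Pisot bases [2,3].
* Later work treats non-integer digits [4]. It also gives a search procedure, without a guarantee of convergence, for expanding algebraic integers [5].

These are the best results I know of. The paper [3] ends by asking whether some base allows parallel addition on a binary alphabet.

### New results

**Theorem 1.** Let β be hyperbolic and let $D=\lfloor3.97M\rfloor$. Then $[\![-D,D-1]\!]$ allows block parallel addition, with a window of three blocks. Moreover,

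$$M\le\kappa(\beta)\le2\lfloor3.97M\rfloor<8M .$$

If all roots of f lie outside the unit circle, one may take $D=M=|f_0|$.

This determines κ up to an absolute constant whenever it is finite. The constant depends neither on the degree nor on the distance of the conjugates from the unit circle.

**Theorem 2.** For every Pisot number β, the alphabet $[\![-\lfloor\beta\rfloor,\lfloor\beta\rfloor]\!]$ allows block parallel addition. For each value of ⌊β⌋ there is a Pisot number for which no smaller symmetric alphabet does.

Signed digits cannot be avoided in this generality (see the remark in §6).

**Theorem 3.**

(a) For every hyperbolic β, we have $\kappa_1(\beta)\le L$. Equality holds if f is monic and its other coefficients are all nonnegative, or if f is monic, β>1, and its other coefficients are all nonpositive.

(b) Let β=−1.3247… be the real root of $X^3-X+1$. Then {0,1} allows 1-block parallel addition.

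Part (a) gives κ₁=d+1 for every d-bonacci number, where [3] has the lower bound. It also gives κ₁=2a+1 for $\beta^2=a\beta+a$, a value left open in [3, Remark 3.7]. Part (b) answers the closing question of [3].

The proof of Theorem 1 has three steps:

1. Parallel addition follows from two properties of an alphabet, *covering* and *absorption* (§3).
2. Covering implies absorption at the cost of one digit (§4). This replaces (PF).
3. There is a covering alphabet with at most 3.97M digits (§5). This step adapts the method by which Guo, Fang and Lu proved the Komlós conjecture [7].

I do not claim that the constant is optimal, and I do not estimate the block length.

## 2. Rounding and the lower bound

From now on β is hyperbolic. For a two-sided sequence x, put $(f*x)_j=\sum_i f_ix_{j-i}$. The Laurent coefficients of 1/f on the unit circle form a real summable sequence φ. Convolution with φ inverts convolution with f on bounded sequences. This inverse is a standard tool in algebraic dynamics [11].

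**Lemma 4.** Let W be an alphabet, 0<θ<1 and ε>0. There is a sliding-window map $w\mapsto q$ from $W^{\mathbb Z}$ to $\mathbb Z^{\mathbb Z}$, sending zero to zero, such that

$$w-f*q=f*x,\qquad -\theta-\varepsilon<x_j<1-\theta+\varepsilon ,$$

for a real sequence x. The map $w\mapsto w-f*q$ is a 1-block conversion.

*Proof.* Truncate φ to a finitely supported φ′ such that $\|(\varphi-\varphi')*w\|_\infty<\varepsilon$ for all $w\in W^{\mathbb Z}$. Put $q_j=\lfloor(\varphi'*w)_j+\theta\rfloor$ and $x=\varphi*w-q$. These have the stated properties. If w is finitely supported then so is q, and $\sum(f*q)_j\beta^j=f(\beta)\sum q_j\beta^j=0$. ∎

**Proof of Theorem 3(a).** Let P be the sum of the positive coefficients of f, and let Q=L−P. Since f(1)≠0, we have P≠Q. Take any integer m with min(P,Q) ≤ m < max(P,Q). Choose θ∈(0,1) with θP+(1−θ)Q=m+½, and put ε=1/(2L). In Lemma 4 we then have

$$-m-1=-\theta P-(1-\theta)Q-\varepsilon L<(f*x)_j<(1-\theta)P+\theta Q+\varepsilon L=L-m .$$

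So every alphabet has a 1-block conversion to $[\![-m,L-1-m]\!]$, which has L elements.

In the two stated cases, L equals |f(1)| and |f(1)|+2 respectively. These are the lower bounds of [2]. ∎

The proof also shows that

$$\mathrm{Fin}_{[\![-L,L]\!]}=R. \tag{1}$$

**Proof that κ ≥ M.** Let A allow block parallel addition. Replacing A by −A if necessary, assume 1∈A. A word over $[\![0,L]\!]$ is a sum of L words over {0,1}, and each addition extends the support by a bounded amount. Hence there is r such that, for all n,

$$[\![0,L]\!]_{(n)}\subset\beta^{-r}A_{(n+2r)}.$$

Identify $\mathbb Z^n$ with $\mathbb Z[X]/(X^n-1)$. The sublattice $f\mathbb Z^n$ has index $\Delta_n=\prod_{\omega^n=1}|f(\omega)|$. By Riemann sums and Jensen's formula, $\Delta_n^{1/n}\to M$.

Every coset of $f\mathbb Z^n$ contains a vector $fx$ with $x\in[0,1)^n$, so it meets $[\![-Q,P]\!]^n$. Translation permutes the cosets, so every coset also meets $[\![0,L]\!]^n$. By Gauss's lemma, two words with the same value at β lie in the same coset. Therefore $\Delta_n\le(\#A)^{n+2r}$, and so $\#A\ge M$. ∎

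## 3. A criterion for block parallel addition

Let B⊂C be alphabets.

* B **covers** if for every N there is a finite set F⊂R such that
$$[\![-N,N]\!]_{(k)}\subset B_{(k)}+F+\beta^kF\qquad\text{for all }k\ge1. \tag{2}$$
* The pair (B,C) **absorbs** if for every finite G⊂R there is $t\in\mathrm{Fin}_B$ with $t+G\subset\mathrm{Fin}_C$.

It is essential that F does not depend on k. Covering lets us convert each block separately, leaving one of finitely many errors at each boundary. We add a copy of t at each boundary before converting and subtract it afterwards. The subtracted copy takes up the error.

**Proposition 5.** Suppose that B covers and (B,C) absorbs. Then for every alphabet W there is, for some k, a k-block conversion from W to B−C with a window of three blocks. In particular, B−C allows block parallel addition.

*Proof.* Choose N with $W+B\subset[\![-N,N]\!]$, and choose F∋0 as in (2). Take $t\in\mathrm{Fin}_B$ with $t-(F+F)\subset\mathrm{Fin}_C$. For large r we can fix, for each e∈F+F, a decomposition

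$$t-e=t^+(e)+t^-(e),\qquad t^+(e)\in C_{(r)},\quad t^-(e)\in\beta^{-r}C_{(r)}, \tag{3}$$

using only digits of B when e=0. Put k=2r and $\tau=t^+(0)+\beta^kt^-(0)\in B_{(k)}$.

By (2), for each $u\in W_{(k)}$ we can fix a decomposition

$$u+\tau=b(u)+c(u)+\beta^kc'(u),\qquad b(u)\in B_{(k)},\quad c(u),c'(u)\in F .$$

For u=0 choose b(0)=τ and c(0)=c′(0)=0. Given an input $(u_i)$, define

$$e_i=c(u_i)+c'(u_{i-1}),\qquad v_i=b(u_i)-\big(t^+(e_i)+\beta^kt^-(e_{i+1})\big).$$

Then $v_i\in B_{(k)}-C_{(k)}=(B-C)_{(k)}$. It depends only on $u_{i-1},u_i,u_{i+1}$, and it vanishes when these three vanish.

Put $z_i=t^+(0)-t^+(e_i)-c(u_i)$. By (3),

$$t^-(0)-t^-(e_{i+1})-c'(u_i)=-z_{i+1}.$$

Hence $v_i-u_i=z_i-\beta^kz_{i+1}$. For finitely supported input, $(z_i)$ is finitely supported, so $\sum(v_i-u_i)\beta^{ki}$ telescopes to 0. ∎

## 4. One extra digit gives absorption

**Proposition 6.** If B covers and C=B+{0,1}, then (B,C) absorbs.

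*Proof.* Put $E=\mathrm{Fin}_B$. Both E and $\mathrm{Fin}_C$ are invariant under multiplication by $\beta^{\pm1}$. We use a spectral measure, as is customary in the study of difference sets.

*Step 1: E has positive density.* Let F be as in (2) with N=L, and let S⊂R be finite. By (1), $\beta^rS\subset[\![-L,L]\!]_{(k)}$ for some r and k. So S is covered by $(\#F)^2$ translates of E. Consequently some translate of S has at least a proportion $(\#F)^{-2}$ of its points in E.

Apply this to a Følner sequence of the countable abelian group (R,+), and take an ultrafilter limit of the averages over the translated sets. This gives a translation-invariant mean $\mathfrak m$ on $\ell^\infty(R)$ with $\delta:=\mathfrak m(1_E)>0$.

*Step 2: the spectral measure.* Write $\langle g,g'\rangle=\mathfrak m(g\overline{g'})$ and $T_zg(x)=g(x-z)$. The function

$$z\mapsto\langle T_z(1_E-\delta),1_E-\delta\rangle=\langle T_z1_E,1_E\rangle-\delta^2$$

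is positive definite. By Bochner's theorem, there is a finite positive measure σ on the character group of R with

$$\langle T_z1_E,1_E\rangle=\int\chi(z)\,d\sigma(\chi),\qquad\sigma(\{1\})\ge\delta^2 .$$

For integers n<N, put

$$g_{n,N}=\prod_{j=n}^{N-1}\frac{1+T_{\beta^j}}2\,1_E,\qquad p_{n,N}(\chi)=\prod_{j=n}^{N-1}\frac{1+\chi(\beta^j)}2 .$$

Then $0\le g_{n,N}\le1$ and $|p_{n,N}|\le 1$. Moreover, $g_{n,N}(x)>0$ implies $x\in\mathrm{Fin}_C$.

*Step 3: two kinds of characters.* Let H be the Borel set of characters with $\chi(\beta^j)\to1$ as j→+∞. It contains the trivial character.

If χ∉H, infinitely many of the factors $(1+\chi(\beta^j))/2$ have modulus bounded away from 1. So $p_{n,N}(\chi)\to0$ as N→∞.

If χ∈H, write $\chi(\beta^j)=\exp(2\pi\mathrm i\theta_j)$ with real $\theta_j\to0$. The numbers $\sum_if_i\theta_{j+i}$ are integers tending to 0, so they vanish for large j. A solution of this hyperbolic recurrence that tends to 0 does so exponentially. Hence $\lim_n\lim_Np_{n,N}(\chi)=1$. Also $\chi(\beta^Nz)\to1$ for every z∈R, because z is an integer combination of powers of β.

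Dominated convergence now gives

$$\lim_{n\to\infty}\lim_{N\to\infty}\langle g_{n,N},1_E\rangle=\sigma(H)\ge\delta^2. \tag{4}$$

It also gives, for fixed n and z∈R,

$$\|T_{-\beta^Nz}g_{n,N}-g_{n,N}\|^2=\int|p_{n,N}(\chi)|^2\,|\chi(\beta^Nz)-1|^2\,d\sigma\longrightarrow0\quad(N\to\infty). \tag{5}$$

*Step 4: conclusion.* By (4), fix n such that $\langle g_{n,N},1_E\rangle\ge\delta^2/2$ for all large N. For these N, the set

$$E_N=\{x\in E:g_{n,N}(x)\ge\delta^2/4\}$$

has mean at least δ²/4.

Let G⊂R be finite. By (5) and Chebyshev's inequality, for each z∈G the mean of $\{x\in E_N:g_{n,N}(x+\beta^Nz)=0\}$ tends to 0. So for large N some $x\in E_N$ satisfies $x+\beta^NG\subset\mathrm{Fin}_C$. Take $t=\beta^{-N}x$. ∎

## 5. Small covering alphabets

### A lattice lemma

The next lemma adapts the method of Guo, Fang and Lu [7]: symmetrize, then use convexity of an eigenvalue along parallel sections. See [8] for refinements of their result. They credit the cosine test function to Smirnov and Vershynin. The induction through long chords follows Banaszczyk and Szarek [9]. I claim no novelty for this method, and give a full proof of the form needed here.

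For a nonempty bounded open convex set $K\subset\mathbb R^n$ and $p\in(0,\infty)^n$, put

$$\lambda_p(K)=\inf_{0\ne u\in H_0^1(K)}\frac{\sum_ip_i\int(\partial_iu)^2}{\int u^2},\qquad |p|=\sum_i p_i .$$

After a diagonal rescaling, $\lambda_p$ is the first Dirichlet eigenvalue. We use three classical facts.

* **(E1)** Steiner symmetrization along a coordinate axis does not increase $\lambda_p$ (Pólya–Szegő [12]).
* **(E2)** $\lambda_p$ is nonincreasing under inclusion. For 0≤s≤1 it satisfies $\lambda_p((1-s)K+sK')\le(1-s)\lambda_p(K)+s\lambda_p(K')$ (Brascamp–Lieb [10, §6]).
* **(E3)** The lowest eigenvalue of $-d^2/ds^2+|s|$ on ℝ is α=1.018792…, where −α is the largest zero of the derivative of the Airy function Ai. By scaling, for t>0, m≥0 and $v\in C_c^\infty(\mathbb R)$,
$$\int \big(t\,v'^2+m|s|v^2\big)\,ds\ge\alpha\, t^{1/3}m^{2/3}\int v^2\,ds .$$

**Lemma 7.** Let Λ be a full-rank lattice in $\mathbb R^n$ with a basis whose Gram–Schmidt lengths are all at most g. Then every open cube of side S ≥ 3.969g meets Λ.

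*Proof.* Put μ=π²/S² and h=g/2. Since $\pi/(4(\alpha/3)^{3/2})=3.9686\ldots$, we have

$$h\le2(\alpha/3)^{3/2}\mu^{-1/2}. \tag{6}$$

Use the orthonormal Gram–Schmidt coordinates. In these, the basis is triangular with diagonal entries in (0,g]. Call K *good* if $\lambda_p(K)\le\mu|p|$ for all p.

Every cube of side S is good, whatever its orientation. Indeed, in the cube's own centred coordinates y, the function $u=\prod_i\cos(\pi y_i/S)$ satisfies $\int\nabla u\,\nabla u^{T}=\mu I\int u^2$. This identity is invariant under orthogonal changes of coordinates.

We show by induction on n that every good set meets every lattice with such a triangular basis. For n=1, a good interval has length at least S>g, so the claim holds.

Let n>1 and let K be good. For $y\in\mathbb R^{n-1}$, let ℓ(y) be the length of the chord $\{s:(s,y)\in K\}$. The Steiner symmetral

$$K^*=\{(s,y):2|s|<\ell(y)\}$$

is open and convex, and it is good by (E1). Its sections $K_s=\{y:\ell(y)>2|s|\}$ are nonempty exactly for s in some interval (−b,b). For t>0 and $p\in(0,\infty)^{n-1}$,

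$$t\pi^2/(2b)^2\le\lambda_{(t,p)}(K^*)\le\mu(t+|p|).$$

Letting t→∞ gives 2b≥S. Hence h<b.

We claim that $K_h$ is good. Fix p and put $V(s)=\lambda_p(K_s)$. By (E2) and the convexity of $K^*$, the even function V is convex on (−b,b). So there is m≥0 with

$$V(s)\ge V(h)+m(|s|-h)\qquad(|s|<b).$$

Take $u\in C_c^\infty(K^*)$. Apply the definition of V on each section, and then (E3) on each line parallel to the s-axis. Taking the infimum over u gives

$$V(h)-mh+\alpha t^{1/3}m^{2/3}\le\lambda_{(t,p)}(K^*)\le\mu t+\mu|p| .$$

If m=0, let t→0 to get $V(h)\le\mu|p|$. If m>0, take $t=m(\alpha/(3\mu))^{3/2}$. Then (6) gives

$$V(h)\le\mu|p|+m\big(h-2(\alpha/3)^{3/2}\mu^{-1/2}\big)\le\mu|p| .$$

This proves the claim.

By induction, $K_h$ contains a point y of the projection of Λ onto the last n−1 coordinates. The points of Λ above y form an arithmetic progression with step at most g. The chord of K above y has length greater than g, so it contains one of them. ∎

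### Application to digits

**Proposition 8.** The following alphabets cover:

1. $[\![0,D-1]\!]$ with $D=\lfloor3.97M\rfloor$, for every hyperbolic β;
2. $[\![0,|f_0|-1]\!]$, if all roots of f lie outside the unit circle;
3. $[\![0,\lfloor\beta\rfloor]\!]$, if β is a Pisot number.

*Proof.* Let B be the alphabet in question, and let $w_0,\dots,w_{k-1}\in[\![-N,N]\!]$. For any integers $q_{-d},\dots,q_{k-1}$, the equation f(β)=0 gives

$$\sum_{j=0}^{k-1}(f*q)_j\beta^j=c_0-\beta^kc_k,\qquad\text{where }\ c_n=\sum_{i=1}^d\sum_{l=1}^if_i\,q_{n-l}\,\beta^{i-l}.$$

So it suffices to find such integers, bounded in terms of f and N only, with $w_j-(f*q)_j\in B$ for 0≤j<k. We do this in cases 1 and 2.

*Case 1.* Szegő's theorem [13] states that $\inf_p\|pf\|_2=M$, where p ranges over monic polynomials and $\|\cdot\|_2$ is the Euclidean norm of the coefficients. Taking real parts of coefficients, we may restrict to real p. Fix a real monic p, of degree m, with

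$$\|pf\|_2\le g:=3.97M/3.969 .$$

Put n=m+d+k and work in $\mathbb R[X]/(X^n-1)\cong\mathbb R^n$. Index the coordinates by −m−d≤j<k, and put $w_j=0$ for negative j in this range. The vectors $X^jf$, in this order, form a basis, since f vanishes at no root of unity.

For j≥−d, the vector $X^{j-m}pf$ has norm at most g. It differs from $X^jf$ by a real combination of earlier basis vectors. So all Gram–Schmidt lengths after the first m are at most g.

Multiply the first m basis vectors by a small positive number, so that their Gram–Schmidt lengths are also at most g. The other lengths do not change. Apply Lemma 7 to the lattice with this basis and the cube $w-(-1,D)^n$, whose side is D+1>3.969g. We obtain a real vector q with

$$w-f*q\in(-1,D)^n,\qquad q_j\in\mathbb Z\ \text{ for }-d\le j<k,$$

where the convolution is cyclic.

For 0≤j<k, the number $w_j-(f*q)_j$ is an integer, so it lies in B. Viewing q as a periodic sequence, we have $q=\varphi*(f*q)$. Hence $\|q\|_\infty\le\|\varphi\|_1(N+D)$, as required.

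*Case 2.* Put $q_j=0$ for j<0 and $w_j=0$ for j≥k. Choose integers $q_0,q_1,\dots$ successively so that $b_j=w_j-(f*q)_j\in B$. This is possible because B is a complete residue system modulo $f_0$. As power series, q=(w−b)/f. The Taylor coefficients of 1/f are absolutely summable, so q is bounded as required.

*Case 3.* Put $z=\sum w_j\beta^j$ and $c'=\lfloor z/\beta^k\rfloor$, so that $|c'|\le N/(\beta-1)+1$. The greedy algorithm writes

$$z-\beta^kc'=b+c,\qquad b\in B_{(k)},\quad 0\le c<1.$$

Here $c\in\mathbb Z[\beta]$. Under the embedding that sends β to another root γ of f, the image of c has modulus at most $(N+\beta)/(1-|\gamma|)+|c'|$. Only finitely many algebraic integers of ℚ(β) satisfy these bounds. This proves (2). ∎

## 6. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** The lower bound was proved in §2. For either stated value of D, the alphabet $B=[\![0,D-1]\!]$ covers, by Proposition 8. With $C=[\![0,D]\!]$, the pair (B,C) absorbs, by Proposition 6. Proposition 5 then applies to $B-C=[\![-D,D-1]\!]$. ∎

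For Pisot numbers the same argument gives $[\![-\lfloor\beta\rfloor-1,\lfloor\beta\rfloor]\!]$. To save the last digit we use Barge's theorem [6] that all Pisot numbers are weakly finitary:

> If β is a Pisot number, then for every positive $z\in\mathbb Z[1/\beta]$ and every ε>0 there is y∈[0,ε) such that y and z+y both have finite greedy β-expansions.

Here ℤ[1/β]=R, because β is an algebraic integer.

**Proof of Theorem 2.** Let $B=[\![0,\lfloor\beta\rfloor]\!]$. By Propositions 5 and 8, it suffices to show that (B,B) absorbs. Let $G=\{z_1,\dots,z_s\}\subset R$, and assume without loss of generality that 0∈G. Start with an integer t for which all $t+z_i$ are positive.

Suppose that $t+z_1,\dots,t+z_{i-1}$ lie in $\mathrm{Fin}_B$, with representations using only positions ≥−r. By Barge's theorem, choose $y\in\mathrm{Fin}_B$ with $y<\beta^{-r}$ and $t+z_i+y\in\mathrm{Fin}_B$. Since the digits are nonnegative, y uses only positions below −r. So $t+y+z_j\in\mathrm{Fin}_B$ for all j≤i. Replace t by t+y and continue.

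At the end $t+G\subset\mathrm{Fin}_B$, and in particular $t\in\mathrm{Fin}_B$. This proves the first assertion.

For sharpness, let β>1 satisfy $\beta^2=a\beta+a$. This is a Pisot number with ⌊β⌋=a. For a=1 there is no smaller symmetric alphabet, so let a≥2. Suppose a symmetric alphabet $A\subset[\![1-a,a-1]\!]$ allows block parallel addition. Then $\mathrm{Fin}_A$ is closed under addition and contains every $\pm\beta^j$. So it contains

$$\xi=a+1-\beta=\frac1{\beta+1}.$$

Call a finite sum $\sum_{j\ge1}a_j\beta^{-j}$ with $a_j\in A$ a *tail*. Every tail has modulus at most

$$\frac{a-1}{\beta-1}<\frac{\beta}{\beta+1}=1-\xi.$$

Thus a nonzero integer plus a tail has modulus greater than ξ. By considering the leading digit, we see that every representation of ξ is a tail.

Take a shortest one, $\xi=\sum_{j=1}^na_j\beta^{-j}$. From ξ=1−βξ we get

$$\xi=(1-a_1)-\sum_{j=1}^{n-1}a_{j+1}\beta^{-j}.$$

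This forces $a_1=1$ and gives a shorter representation, a contradiction. ∎

**Remark.** The statement of [3] about nonnegative digits cannot be extended to all Pisot numbers. The polynomial $X^3-6X^2+5X-1$ has a Pisot root and two further roots 0<γ<γ′<1. Suppose a positive integer n has a finite representation over $[\![0,m]\!]$ with lowest nonzero position −s. Conjugating gives

$$\gamma^{-s}\le n\le m\,(\gamma')^{-s}/(1-\gamma').$$

This bounds s from above, and hence bounds n. So $\mathrm{Fin}_{[\![0,m]\!]}$ is not closed under addition for any m≥1.

## 7. Two digits: proof of Theorem 3(b)

Let $f=X^3-X+1$. Its two nonreal roots have modulus $|\beta|^{-1/2}<1$, so β is hyperbolic. We construct a 1-block conversion from any alphabet W to {0,1}.

Apply Lemma 4 with $\varepsilon=10^{-4}$ and θ=10ε. This gives integer digits $a=f*x$ with

$$a_{i+1}=x_{i+1}+x_{i-2}-x_i,\qquad-11\varepsilon<x_j<1-9\varepsilon .$$

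Call i+1 and i−2 the *parents* of i. In one *round*, every index i with $a_{i+1}<0$ *fires*, all simultaneously. Firing decreases $x_i$ by 1, and we keep $a=f*x$.

In terms of digits, firing subtracts the coefficients of $X^if$. So a round is a sliding-window map on the digits that preserves values and the zero sequence. We show that after four rounds all digits lie in {0,1}. To do so we analyse five rounds.

**Effect of firing.** Put $\delta_n=2^{n-1}\cdot11\varepsilon$, so that $\delta_6<0.04$. We show by induction that $x_j>-\delta_n$ for all j before round n≤5.

Given this bound, all digits exceed −2. If i fires, then $a_{i+1}=-1$, and so

$$x_i-1=x_{i+1}+x_{i-2}\in(-2\delta_n,\,-9\varepsilon).$$

This continues the induction. It also shows that $x_i>0.9$ and $|x_{i+1}|,|x_{i-2}|<\delta_n$ just before i fires.

Call j *small* when $|x_j|<0.1$. We have shown the following:

* A small index does not fire, so its value never changes again.
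* Both parents of a firing index are small before that round.
* After i fires, it is small, $x_i<-9\varepsilon$, and $a_{i+1}=0$ from then on.

**No digit exceeds 1.** If i has fired, then $a_{i+1}=0$. Otherwise $x_i>-11\varepsilon$, and so

$$a_{i+1}<2(1-9\varepsilon)+11\varepsilon<2.$$

**Nothing fires in round 5.** If i fires in round n≥2, it did not fire in round n−1. So $a_{i+1}$ decreased in round n−1, which means that a parent of i fired then.

A firing in round 5 therefore gives indices $i_1,\dots,i_5$, where $i_n$ fires in round n and $i_{n+1}\in\{i_n-1,\,i_n+2\}$. Suppose $i_{n+1}=i_n-1$ for some n≤3. Then $i_{n+2}\in\{i_n-2,\,i_n+1\}$ is a parent of $i_n$, so it is already small and cannot fire. Hence, after shifting indices,

$$(i_1,i_2,i_3,i_4)=(0,2,4,6).$$

The index −2 is a parent of 0, so it is small from the start and never fires. The index 5 is a parent of 4, so it is small before round 3. It cannot have fired earlier, because its parent 6 becomes small only in round 4. So neither index ever fires, and

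$$x_{-2}+x_5>-22\varepsilon .$$

After round 4, the indices −2 and 0,1,…,6 are all small, since each has fired or is a parent of one that has. Hence the three integers

$$a_1=x_1+x_{-2}-x_0,\qquad a_4=x_4+x_1-x_3,\qquad a_6=x_6+x_3-x_5$$

vanish. Eliminating $x_1$ and $x_3$ gives

$$x_{-2}+x_5=x_0+x_4+x_6<-27\varepsilon ,$$

a contradiction.

So no digit is negative after four rounds. Lemma 4 followed by four rounds is therefore a 1-block conversion from W to {0,1}. Taking W={0,1,2} proves the theorem. ∎
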